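\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}

\title[Equivalence and autotopisms of cyclic semifields]{A degree argument for the equivalence and the autotopism groups of finite cyclic semifields}
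\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite cyclic semifields go back to Petit in 1966 and to Jha and Johnson in 1989. They belong to a family of maximum rank distance (MRD) codes that Sheekey built from skew polynomials. In 2026, Santonastaso and Zhou classified these codes up to equivalence and found their automorphism groups, which settled the isotopy and autotopism problems for cyclic semifields. Their proof combines a structure theorem valid for half of the code dimensions, Delsarte duality, and Dempwolff's classification of irreducible semilinear transformations.

In this paper, we give a short proof of their theorem that needs none of these three tools. A comparison of degrees shows that every equivalence sends the indeterminate to a scalar multiple of the indeterminate or of its inverse. The classification and the groups then follow from one norm equation. The argument treats all dimensions at once, has no excluded case, and also compares semifields defined by different generators of the Galois group.
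\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite semifield} is a finite ring with identity and without zero divisors, in which multiplication is not required to be associative. Semifields coordinatize a class of projective planes, and two of them give isomorphic planes exactly when they are isotopic. For a given family of semifields, one therefore wants to know the isotopy classes and the autotopism groups. See \cite{Knuth,LP} for background.

The family considered here comes from skew polynomials. Let $q=p^r$ with $p$ prime, let $n,s\ge2$, and put $\K=\F_{q^n}$ and $\E=\F_{q^s}$. For a generator $\sigma$ of $\Gal(\K/\F_q)$, let $R=\K[X;\sigma]$ be the polynomial ring in which $X\alpha=\sigma(\alpha)X$ for $\alpha\in\K$. Take a monic irreducible $f\in R$ of degree $s$. Multiplying polynomials of degree less than $s$ and keeping the remainder on right division by $f$ gives the \textbf{cyclic semifield} $S_f$ of Petit \cite{Petit}. Up to isotopy, these are the semifields of Jha and Johnson \cite{JJ}; see \cite{LS}.

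Sheekey \cite{Sheekey20} placed them in a family of MRD codes. Let $\cI_{q,s}$ be the set of monic irreducible polynomials of degree $s$ in $\F_q[Y]$. For $F\in\cI_{q,s}$ and $1\le k\le n-1$, the code is
\[
\cS_k(F)=\K+\K x+\dots+\K x^{sk-1}\ \subseteq\ R/RF(X^n)\cong M_n(\E),
\]
where $x$ is the class of $X$. The codes $\cS_1(F)$ are the spread sets of the cyclic semifields.

Sandler \cite{Sandler} studied autotopisms for binomials $f$. Dempwolff \cite{Demp11} treated general $f$, and obtained the full autotopism group except when $n$ is a proper divisor of $s$. Isotopisms between cyclic semifields were constructed by Kantor and Liebler \cite{KL} and by Lavrauw and Sheekey \cite{LS}. Both problems were completely solved, for fixed $\sigma$ and all $k$, by Santonastaso and Zhou \cite{SZ}. Building on their result, Pumpl\"un \cite{PumIso} gave a formula for the number of isotopy classes when $n>2$.

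\subsection{Our contribution}
We give a short proof of the main theorem of \cite{SZ}. To state it, let $\cG$ be the group of permutations of $\cI_{q,s}$ generated by the scalings $F\mapsto\lambda^sF(\lambda^{-1}Y)$ with $\lambda\in\F_q^\times$ and, if $n=2$, by the map $F\mapsto\widehat F:=F(0)^{-1}Y^sF(Y^{-1})$. Let $\widehat{\cG}$ be generated by $\cG$ and the maps $F\mapsto F^\tau$, where $\tau\in\Aut(\F_q)$ acts on coefficients. For a root $u\in\E$ of $F$, put
\[
\cH_F^{\pm}=\{\rho\in\Aut(\E):\rho(u)\in\F_q^\times u^{\pm1}\},
\qquad
\cH_F=\begin{cases}\cH_F^+,& n>2,\\ \cH_F^+\cup\cH_F^-,& n=2.\end{cases}
\]
Finally, put
\[
\kappa=n\,\frac{(q^s-1)(q^n-1)^2}{q-1}.
\]

\begin{theorem}[Santonastaso--Zhou]\label{thm:main}
Let $n,s\ge2$, $1\le k\le n-1$ and $F,G\in\cI_{q,s}$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The codes $\cS_k(F)$ and $\cS_k(G)$ are linearly equivalent if and only if $F$ and $G$ lie in one $\cG$-orbit. They are $\Gamma$-equivalent if and only if $F$ and $G$ lie in one $\widehat{\cG}$-orbit.
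\item Suppose that $(n,s,F)$ is not of the form $(2,2,Y^2-\nu)$. Then the linear automorphism group of $\cS_k(F)$ is
\[
\cA_F=\bigl\{(A,A^{-1}\mu):A=c\gamma x^t,\ c\in\E^\times,\ \gamma,\mu\in\K^\times,\ 0\le t<n\bigr\},
\]
and has order $\kappa$. It is a normal subgroup of the full automorphism group with quotient $\cH_F$, so the latter has order $|\cH_F|\,\kappa$.
\end{enumerate}
For $k=1$, the $\Gamma$-equivalence classes are the isotopy classes of the cyclic semifields, and the full automorphism groups are their autotopism groups.
\end{theorem}

The proof in \cite{SZ} rests on a description of all units $b$ for which $\cS_k(F)\cap b\,\cS_k(F)$ has codimension one in $\cS_k(F)$ \cite[Theorem 4.5]{SZ}. There, degree estimates for products of two codewords reduce the problem to $\deg b=ns-1$, and a dimension-growth argument handles that case. The estimates require $k\le n/2$, so larger $k$ are reached through the Delsarte dual. To construct equivalences and to deal with field automorphisms, the codes are moved to a second model, given by Dempwolff's normal form for irreducible semilinear transformations \cite{Demp10}.

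We keep the codimension-one condition of \cite{SZ} as our starting point, and make three changes.
\begin{itemize}
\item We apply the condition only to the image $z$ of $x$, and we use the commutation rule of $z$ from the outset. It fixes $\deg z$ modulo $n$, which makes the case of degree $ns-1$ easy.
\item We multiply $z$ by the indeterminate one step at a time and stop as soon as the degree is too large. This works for every $k$, so duality is not needed.
\item We view an equivalence as a ring isomorphism followed by a right multiplication. Such an isomorphism can be written down on generators. No second model is needed, and linear equivalence, semilinear equivalence and automorphisms are handled by one computation.
\end{itemize}
The essential step is Lemma~\ref{lem:degree}. From the literature we use only the standard description of $R/RF(X^n)$ recalled in Section~\ref{sec:prelim}, the Skolem--Noether theorem and Hilbert's Theorem~90.

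Several ingredients are borrowed. Restricting equivalences by means of idealisers is standard; see \cite{LN,Sheekey20,SZ}. Degree comparisons give the automorphisms of Gabidulin codes in \cite{Sheekey16}. A congruence on exponents is combined with leading terms by Nevins and Pumpl\"un to study isomorphisms of the algebras $S_f$ for binomials $f$; see \cite[Section 3]{PumCloser}. The substitutions $X\mapsto\delta X$ and $X\mapsto X^{-1}$ that produce our equivalences come from \cite{KL,LS}.

The same proof covers the case $(2,2,Y^2-\nu)$, for which \cite{SZ} refers to \cite{Sandler}. It also allows the two codes to be defined by different generators of $\Gal(\K/\F_q)$. This answers the isotopy question for different generators raised in \cite[Remark 6]{LS} and discussed in \cite{PumCloser}: the generator is an invariant up to inversion.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the standard facts. Section~\ref{sec:structure} contains the degree argument and determines the shape of an equivalence. Part (I) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:equivalence}, and part (II) in Section~\ref{sec:aut}.

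\section{Preliminaries on rank-metric codes and skew polynomial rings}\label{sec:prelim}

\subsection{Equivalence and isotopy}
Let $\cC,\cD\subseteq M_n(\E)$. An \textbf{equivalence} from $\cC$ to $\cD$ is a triple $(A,B,\rho)\in\GL_n(\E)\times\GL_n(\E)\times\Aut(\E)$ with $A\cC^\rho B=\cD$, where $\rho$ acts on entries. If one exists, the codes are \textbf{$\Gamma$-equivalent}. The equivalence is \textbf{linear} if $\rho=\id$. The equivalences from $\cC$ to itself form the group $\Aut(\cC)$, and the linear ones, written as pairs $(A,B)$, form the subgroup $\Aut_\E(\cC)$.

We always write
\begin{equation}\label{eq:pair}
Aa^\rho B=\Phi(a)h,\qquad\text{where}\quad \Phi(a)=Aa^\rho A^{-1}\quad\text{and}\quad h=AB.
\end{equation}
By the Skolem--Noether theorem, every ring automorphism $\Phi$ of $M_n(\E)$ has this form. Here $\rho$ is the restriction of $\Phi$ to the centre $\E$, and $A$ is unique up to a factor in $\E^\times$. Thus \emph{each pair $(\Phi,h)$ with $h$ a unit and $\Phi(\cC)h=\cD$ comes from exactly $q^s-1$ equivalences}.

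An \textbf{isotopism} between semifields $(S,\star)$ and $(S',\diamond)$ is a triple of additive bijections $P,P_1,P_2\colon S\to S'$ with $P(a\star b)=P_1(a)\diamond P_2(b)$. It is an \textbf{autotopism} if the two semifields coincide. The \textbf{spread set} $\cC(S)$ is the set of left multiplications of $S$. Putting $Q=P_2^{-1}$, we see that isotopisms correspond bijectively to pairs $(P,Q)$ of additive bijections with $P\,\cC(S)\,Q=\cC(S')$.

\subsection{Quotients of skew polynomial rings}
Let $F\in\cI_{q,s}$. The polynomial $F(X^n)$ is central in $R=\K[X;\sigma]$, and we put $R_{F,\sigma}=R/RF(X^n)$. This ring has the left $\K$-basis $1,x,\dots,x^{ns-1}$, and the \textbf{degree} of a nonzero element is the largest exponent occurring in it with respect to this basis. As $F(0)\ne0$, the element $x$ is a unit, and $\K x^i=x^i\K$ for all integers $i$.

We use the following standard facts; see \cite[Chapter 1]{Jacobson} and \cite[Section 3]{Sheekey20}.
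\begin{enumerate}[label=(R\arabic*)]
\item The centre of $R_{F,\sigma}$ is the field $\F_q[x^n]\cong\F_q[Y]/(F)$, and $R_{F,\sigma}$ is isomorphic to the algebra of $n\times n$ matrices over its centre.
\item Each monic irreducible $f\in R$ of degree $s$ right-divides $F(X^n)$ for exactly one $F\in\cI_{q,s}$, and each $F\in\cI_{q,s}$ arises in this way.
\end{enumerate}
Choose a root $u_F\in\E$ of $F$. By (R1), we may identify $R_{F,\sigma}$ with $M_n(\E)$, as an $\F_q$-algebra, in such a way that $x^n$ is the scalar $u_F$. Given $u_F$, this identification is unique up to conjugation. Note that $\E$ is central, whereas the subfield $\K$ is not.

\subsection{The codes and the semifields}
Throughout, $m=sk$. The assumptions $s\ge2$ and $1\le k\le n-1$ give
\begin{equation}\label{eq:range}
2\le m\le ns-2.
\end{equation}
We write $\cS_k(F,\sigma)$ for $\cS_k(F)$ when the generator matters. Let $\theta$ be another generator of $\Gal(\K/\F_q)$, possibly equal to $\sigma$. Let $G\in\cI_{q,s}$, and let $y$ be the class of the indeterminate in $R_{G,\theta}$, so that $y\alpha=\theta(\alpha)y$ and $y^n=u_G$. We compare the codes
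\[
\cC=\cS_k(F,\sigma)=\sum_{i=0}^{m-1}\K x^i\subseteq R_{F,\sigma},
\qquad
\cD=\cS_k(G,\theta)=\sum_{i=0}^{m-1}\K y^i\subseteq R_{G,\theta}.
\]
The map $\Phi$ of \eqref{eq:pair} is then a ring isomorphism $R_{F,\sigma}\to R_{G,\theta}$.

Changing the root $u_F$ replaces $\cC$ by a $\Gamma$-equivalent code, but can change its linear equivalence class. As in \cite[Theorem 5.6]{SZ}, we call $\cC$ and $\cD$ \textbf{linearly equivalent} if a linear equivalence exists for some choice of the roots. Theorem~\ref{thm:count} below gives the answer for each fixed choice as well.

If $f$ and $F$ are as in (R2), then $R/Rf$ is a simple $R_{F,\sigma}$-module, and so is isomorphic to $\E^n$. Under this isomorphism the spread set of $S_f$ becomes $\cS_1(F,\sigma)$. The next statement is well known (see \cite{LP,Sheekey20}), and we include its proof.

\begin{proposition}\label{prop:isotopy}
Let $k=1$. The isotopisms between cyclic semifields with spread sets $\cC$ and $\cD$ correspond bijectively, and compatibly with composition, to the equivalences from $\cC$ to $\cD$.
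\end{proposition}

\begin{proof}
Let $P,Q$ be additive bijections of $\E^n$ with $P\cC Q=\cD$. Since $1\in\cC$, the map $h=PQ$ is an invertible matrix, and $P\cC P^{-1}=\cD h^{-1}\subseteq M_n(\E)$. The code $\cC$ contains $\K$ and $x$, so it generates the ring $M_n(\E)$. Hence $P$ normalises this finite ring, and therefore also its centre. This means that $P(v)=Av^\rho$ for unique $A\in\GL_n(\E)$ and $\rho\in\Aut(\E)$. Then $PaQ=Aa^\rho A^{-1}h$ for every matrix $a$, so $(A,A^{-1}h,\rho)$ is an equivalence. The inverse correspondence sends $(A,B,\rho)$ to $P(v)=Av^\rho$ and $Q(v)=(Bv)^{\rho^{-1}}$.
\end{proof}

\section{Structural results on the codes}\label{sec:structure}

In this section we determine all pairs $(\Phi,h)$ with $\Phi(\cC)h=\cD$. We begin with the left and right idealisers, which are known \cite{Sheekey20}.

\begin{lemma}\label{lem:idealiser}
For $a\in R_{G,\theta}$, each of the conditions $a\cD\subseteq\cD$ and $\cD a\subseteq\cD$ is equivalent to $a\in\K$. The same holds for $\cC$ in $R_{F,\sigma}$.
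\end{lemma}

\begin{proof}
Elements of $\K$ satisfy both conditions. If $a\ne0$ satisfies one of them, then $a\in\cD$, so $d=\deg a<m$. If $d\ge1$, then $y^{m-d}\in\cD$, while $ay^{m-d}$ and $y^{m-d}a$ have degree $m$ and lie outside $\cD$. Hence $d=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:degree}
Let $z$ be a unit of $R_{G,\theta}$ such that $z\alpha=\sigma(\alpha)z$ for all $\alpha\in\K$, and
\[
\dim_\K(\cD+z\cD)\le m+1.
\]
Then either $\sigma=\theta$ and $z\in\K^\times y$, or $\sigma=\theta^{-1}$ and $z\in\K^\times y^{-1}$.
\end{lemma}

\begin{proof}
Write $\sigma=\theta^e$, where $n\nmid e$. Consider the degrees
\[
d_j=\deg(zy^j),\qquad 0\le j\le m-1,
\]
of the elements $zy^j\in z\cD$. They have three properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{Every exponent occurring in $zy^j$ is congruent to $e+j$ modulo $n$.} This follows by comparing coefficients in $(zy^j)\alpha=\theta^{e+j}(\alpha)(zy^j)$.
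\item \emph{If $j\le m-2$ and $d_j\le ns-2$, then $d_{j+1}=d_j+1$.} Indeed, no reduction modulo $G(y^n)$ takes place.
\item \emph{The sequence $(d_j)$ takes at most one value greater than or equal to $m$.} Otherwise $\cD+z\cD$ would contain elements of $m+2$ different degrees, and these are linearly independent.
\end{enumerate}

Suppose that $2\le d_0\le ns-2$. Put $M=\max(d_0,m)$, so that $M\le ns-2$ by \eqref{eq:range}, and put $j=M-d_0\le m-2$. By (b), we have $d_j=M$ and $d_{j+1}=M+1$, contrary to (c). Also $d_0\neq0$ by (a). Thus $d_0=1$ or $d_0=ns-1$.

If $d_0=1$, then (a) gives $e\equiv1\pmod n$ and $z\in\K^\times y$.

If $d_0=ns-1$, then (a) gives $e\equiv-1\pmod n$ and $n\mid d_1$. So either $d_1=0$ or $2\le d_1\le ns-2$. In the second case, put $M=\max(d_1,m)\le ns-2$ and $j=1+M-d_1\le m-1$. By (b), we have $d_j=M$, and $m\le M<d_0$ contradicts (c). Hence $d_1=0$, that is, $zy\in\K^\times$.
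\end{proof}

\begin{theorem}\label{thm:shape}
Let $\Phi\colon R_{F,\sigma}\to R_{G,\theta}$ be a ring isomorphism, and let $h$ be a unit of $R_{G,\theta}$. Then $\Phi(\cC)h=\cD$ if and only if $\Phi(\K)=\K$ and one of the following holds:
\begin{enumerate}
\item[$(+)$] $\sigma=\theta$, $\ \Phi(x)\in\K^\times y\ $ and $\ h\in\K^\times$;
\item[$(-)$] $\sigma=\theta^{-1}$, $\ \Phi(x)\in\K^\times y^{-1}\ $ and $\ h\in\K^\times y^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Phi(\cC)h=\cD$. Then $a\cC\subseteq\cC$ if and only if $\Phi(a)\cD\subseteq\cD$, so $\Phi(\K)=\K$ by Lemma~\ref{lem:idealiser}. Since $\Aut(\K)$ is abelian, $\Phi|_\K$ commutes with $\sigma$. Hence $z=\Phi(x)$ satisfies $z\alpha=\sigma(\alpha)z$ for all $\alpha\in\K$. Moreover,
\[
\cD=\sum_{i=0}^{m-1}\K z^ih,
\qquad\text{and so}\qquad
\cD+z\cD=\sum_{i=0}^{m}\K z^ih.
\]
Lemma~\ref{lem:degree} now gives the stated conditions on $\sigma$ and $\Phi(x)$.

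For any $\Phi$ with $\Phi(\K)=\K$ that satisfies these conditions, $\Phi(\cC)$ equals $\cD$ in case $(+)$ and $\cD y^{1-m}$ in case $(-)$. By Lemma~\ref{lem:idealiser}, the equality $\Phi(\cC)h=\cD$ then holds exactly when $h\in\K^\times$ in case $(+)$, and exactly when $y^{1-m}h\in\K^\times$ in case $(-)$. This proves both implications.
\end{proof}

\section{Equivalence}\label{sec:equivalence}

\subsection{Linear and semilinear equivalence}
It remains to list the isomorphisms that occur in Theorem~\ref{thm:shape}. Let $\N\colon\K^\times\to\F_q^\times$ be the norm. We call a sign $\eta\in\{1,-1\}$ \textbf{admissible} for $\rho\in\Aut(\E)$ if
\[
\sigma=\theta^\eta\qquad\text{and}\qquad\rho(u_F)\in\F_q^\times u_G^{\eta}.
\]

\begin{theorem}\label{thm:count}
Let $\rho\in\Aut(\E)$. The number of pairs $(A,B)\in\GL_n(\E)^2$ with $A\cC^\rho B=\cD$ is $\kappa$ times the number of admissible signs for $\rho$.
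\end{theorem}

\begin{proof}
By Theorem~\ref{thm:shape}, the isomorphism $\Phi$ attached to such a pair is given by
\begin{equation}\label{eq:Phi}
\Phi\Bigl(\sum_i\alpha_ix^i\Bigr)=\sum_i\tau(\alpha_i)(\delta y^\eta)^i
\end{equation}
for some $\tau\in\Aut(\K)$, $\delta\in\K^\times$ and $\eta=\pm1$ with $\sigma=\theta^\eta$. These data are determined by $\Phi$, because $y^2\notin\K$. We have $\Phi(u_F)=\Phi(x^n)=\N(\delta)u_G^\eta$. Since $\E=\F_q(u_F)$, the restriction of $\Phi$ to $\E$ is $\rho$ exactly when
\begin{equation}\label{eq:norm}
\tau|_{\F_q}=\rho|_{\F_q}\qquad\text{and}\qquad\N(\delta)\,u_G^\eta=\rho(u_F).
\end{equation}

Conversely, suppose that $\sigma=\theta^\eta$ and that $\tau,\delta$ satisfy \eqref{eq:norm}. As $(\delta y^\eta)\tau(\alpha)=\tau(\sigma(\alpha))(\delta y^\eta)$, there is a ring homomorphism $\K[X;\sigma]\to R_{G,\theta}$ that extends $\tau$ and sends $X$ to $\delta y^\eta$. It sends $F(X^n)$ to $F^\tau(\rho(u_F))=\rho(F(u_F))=0$. So \eqref{eq:Phi} defines a homomorphism $R_{F,\sigma}\to R_{G,\theta}$. It is bijective, because the two rings are simple and have the same order.

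The first equation in \eqref{eq:norm} has $n$ solutions $\tau$. As the norm is surjective, the second has $(q^n-1)/(q-1)$ solutions $\delta$ if $\eta$ is admissible, and none otherwise. For each $\Phi$, Theorem~\ref{thm:shape} allows $q^n-1$ elements $h$, and each pair $(\Phi,h)$ comes from $q^s-1$ pairs $(A,B)$. The product of these four numbers is $\kappa$.
\end{proof}

\begin{corollary}\label{cor:classification}
The codes $\cS_k(F,\sigma)$ and $\cS_k(G,\theta)$ are $\Gamma$-equivalent if and only if there are $\tau\in\Aut(\F_q)$ and $\lambda\in\F_q^\times$ such that
\[
\theta=\sigma\ \text{ and }\ F^\tau(Y)=\lambda^sG(\lambda^{-1}Y),
\qquad\text{or}\qquad
\theta=\sigma^{-1}\ \text{ and }\ F^\tau(Y)=\lambda^s\widehat G(\lambda^{-1}Y).
\]
They are linearly equivalent if and only if this holds with $\tau=\id$.
\end{corollary}

\begin{proof}
The minimal polynomials of $\lambda u_G$ and $\lambda u_G^{-1}$ over $\F_q$ are $\lambda^sG(\lambda^{-1}Y)$ and $\lambda^s\widehat G(\lambda^{-1}Y)$. As $\rho$ runs over the extensions of $\tau$ to $\E$, the element $\rho(u_F)$ runs over the roots of $F^\tau$. So the first claim follows from Theorem~\ref{thm:count}. For the second, take $\rho=\id$ and let $u_F$ run over the roots of $F$.
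\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(I)}]
Take $\theta=\sigma$ in Corollary~\ref{cor:classification}. The second alternative is then available precisely when $n=2$. On roots, the generators of $\widehat\cG$ act as $u\mapsto\lambda u$, $u\mapsto u^{-1}$ and $u\mapsto\rho(u)$. Hence every element of $\widehat\cG$ can be written as a reciprocation (optional, and only for $n=2$), followed by a scaling, followed by some $\tau$. The elements of $\cG$ are obtained with $\tau=\id$. The conditions of the corollary therefore describe the orbits of $\widehat\cG$ and $\cG$.
\end{proof}

\subsection{Enumerative consequences}
Put $\varepsilon_n=2$ if $n=2$, and $\varepsilon_n=1$ otherwise. The last proof shows that $|\cG|\le\varepsilon_n(q-1)$ and $|\widehat\cG|\le\varepsilon_nr(q-1)$.

\begin{corollary}
For fixed $\sigma$, the numbers of linear equivalence classes and of $\Gamma$-equivalence classes of codes $\cS_k(F,\sigma)$ are the numbers of orbits of $\cG$ and of $\widehat\cG$ on $\cI_{q,s}$. They are at least
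\[
\left\lceil\frac{|\cI_{q,s}|}{\varepsilon_n(q-1)}\right\rceil
\qquad\text{and}\qquad
\left\lceil\frac{|\cI_{q,s}|}{\varepsilon_nr(q-1)}\right\rceil,
\]
respectively. If $n>2$ and $\sigma$ is allowed to vary, both numbers are multiplied by $\phi(n)/2$, where $\phi$ is Euler's function. In either setting, the number of $\Gamma$-equivalence classes is also the number of isotopy classes of the cyclic semifields $S_f$ with $\deg f=s$.
\end{corollary}

\begin{proof}
The claims for fixed $\sigma$ follow from Theorem~\ref{thm:main}\,(I). By Corollary~\ref{cor:classification}, the generators $\sigma$ and $\sigma^{-1}$ give the same classes, and no other generator gives any of these classes. The last claim follows from (R2) and Proposition~\ref{prop:isotopy}.
\end{proof}

\section{Automorphism groups and autotopism groups}\label{sec:aut}

We now take $\cD=\cC=\cS_k(F)$, so that $\theta=\sigma$, $y=x$ and $u_G=u_F=u$. For $\rho=\id$, the sign $1$ is always admissible. The sign $-1$ is admissible exactly when $n=2$ and $u^2\in\F_q$, that is, when $(n,s,F)=(2,2,Y^2-\nu)$ for some $\nu\in\F_q^\times$. We call this the \textbf{exceptional case}.

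\begin{theorem}\label{thm:linear}
The set $\cA_F$ is a subgroup of $\Aut_\E(\cC)$ of order $\kappa$. It is the whole group outside the exceptional case, and has index $2$ in the exceptional case.
\end{theorem}

\begin{proof}
The linear automorphisms of sign $1$ are those for which $\Phi$ preserves $\K^\times x$, so they form a subgroup. By Theorem~\ref{thm:count} and its proof, this subgroup has order $\kappa$ and the stated index. We check that it equals $\cA_F$.

For $\rho=\id$ and $\eta=1$, the equations \eqref{eq:norm} say that $\tau=\sigma^t$ with $0\le t<n$, and $\N(\delta)=1$. By Hilbert's Theorem~90, the latter means that $\delta=\gamma/\sigma(\gamma)$ for some $\gamma\in\K^\times$. Conjugation by $\gamma x^t$ acts as $\sigma^t$ on $\K$ and sends $x$ to $\delta x$, so it equals $\Phi$. Thus the possible $A$ are exactly the elements $c\gamma x^t$ with $c\in\E^\times$. Finally, $B=A^{-1}h$, where $h\in\K^\times$ is arbitrary by Theorem~\ref{thm:shape}.
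\end{proof}

The second coset in the exceptional case is also explicit. Choose $\delta\in\K$ with $\N(\delta)=\nu$, and put $A=u+\delta$. Then $\delta\notin\F_q$, because $\nu$ is not a square in $\F_q$. Hence $A(u-\delta)=\delta(\sigma(\delta)-\delta)\in\K^\times$, and $A$ is a unit. It commutes with $\K$ and satisfies $Ax=\delta x^{-1}A$. As $m=2$, Theorem~\ref{thm:shape} shows that $(A,A^{-1}x)$ is a linear automorphism outside $\cA_F$.

\begin{theorem}\label{thm:full}
The map $(A,B,\rho)\mapsto\rho$ gives an exact sequence
\[
1\longrightarrow\Aut_\E(\cC)\longrightarrow\Aut(\cC)\longrightarrow\cH_F\longrightarrow1.
\]
The group $\cH_F$ is cyclic, and its order divides $\varepsilon_nr\gcd(s,q-1)$.
\end{theorem}

\begin{proof}
The map is a homomorphism to the cyclic group $\Aut(\E)$, with kernel $\Aut_\E(\cC)$. By Theorem~\ref{thm:count}, its image consists of those $\rho$ that have an admissible sign. This set is $\cH_F$.

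The stabiliser in $\cH_F$ of the coset $\F_q^\times u$ is $\cH_F^+$. The orbit of this coset has at most $\varepsilon_n$ elements, so the index of $\cH_F^+$ divides $\varepsilon_n$. The subgroup $\cH_F^+\cap\Gal(\E/\F_q)$ has index dividing $r$ in $\cH_F^+$. Its order divides $s$, and it embeds in $\F_q^\times$ by $\rho\mapsto\rho(u)/u$. The divisibility follows.
\end{proof}

Theorems~\ref{thm:linear} and~\ref{thm:full} prove part (II) of Theorem~\ref{thm:main}. The final assertion of that theorem is Proposition~\ref{prop:isotopy}. In particular, we obtain the following.

\begin{corollary}
Let $f\in R$ be a monic irreducible right divisor of $F(X^n)$ of degree $s$. The autotopism group of $S_f$ is isomorphic to $\Aut(\cS_1(F))$. Its order is
\[
|\cH_F|\;n\,\frac{(q^s-1)(q^n-1)^2}{q-1}
\]
outside the exceptional case, and twice this number in the exceptional case.
\end{corollary}

\begin{thebibliography}{99}

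\bibitem{Demp10}
U.~Dempwolff, On irreducible semilinear transformations, \emph{Forum Math.} 22 (2010), 1193--1206.

\bibitem{Demp11}
U.~Dempwolff, Autotopism groups of cyclic semifield planes, \emph{J. Algebraic Combin.} 34 (2011), 641--669.

\bibitem{Jacobson}
N.~Jacobson, \emph{Finite-dimensional division algebras over fields}, Springer, Berlin, 1996.

\bibitem{JJ}
V.~Jha and N.~L. Johnson, An analog of the Albert--Knuth theorem on the orders of finite semifields, and a complete solution to Cofman's subplane problem, \emph{Algebras Groups Geom.} 6 (1989), 1--35.

\bibitem{KL}
W.~M. Kantor and R.~A. Liebler, Semifields arising from irreducible semilinear transformations, \emph{J. Aust. Math. Soc.} 85 (2008), 333--339.

\bibitem{Knuth}
D.~E. Knuth, Finite semifields and projective planes, \emph{J. Algebra} 2 (1965), 182--217.

\bibitem{LP}
M.~Lavrauw and O.~Polverino, Finite semifields, in \emph{Current research topics in Galois geometry}, Nova Science, New York, 2011.

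\bibitem{LS}
M.~Lavrauw and J.~Sheekey, Semifields from skew polynomial rings, \emph{Adv. Geom.} 13 (2013), 583--604.

\bibitem{LN}
D.~Liebhold and G.~Nebe, Automorphism groups of Gabidulin-like codes, \emph{Arch. Math.} 107 (2016), 355--366.

\bibitem{Petit}
J.-C. Petit, Sur certains quasi-corps g\'en\'eralisant un type d'anneau-quotient, \emph{S\'eminaire Dubreil. Alg\`ebre et th\'eorie des nombres} 20 (1966--67), 1--18.

\bibitem{PumCloser}
S.~Pumpl\"un, A closer look at some cyclic semifields, arXiv:2502.00770.

\bibitem{PumIso}
S.~Pumpl\"un, The isotopy classes of Petit division algebras, arXiv:2511.18451.

\bibitem{Sandler}
R.~Sandler, Autotopism groups of some finite non-associative algebras, \emph{Amer. J. Math.} 84 (1962), 239--264.

\bibitem{SZ}
P.~Santonastaso and Y.~Zhou, On the autotopism groups and the equivalence of finite cyclic semifields, arXiv:2607.19172.

\bibitem{Sheekey16}
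J.~Sheekey, A new family of linear maximum rank distance codes, \emph{Adv. Math. Commun.} 10 (2016), 475--488.

\bibitem{Sheekey20}
J.~Sheekey, New semifields and new MRD codes from skew polynomial rings, \emph{J. Lond. Math. Soc.} 101 (2020), 432--456.

\end{thebibliography}

\end{document}
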